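\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\slk}{sl}

\title{Exotic Seifert surfaces of the smallest genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geq 1$, we construct a knot of genus $g$ with $3^g$ minimal genus Seifert surfaces that are all topologically isotopic rel.\ boundary in $B^4$, although no two are related by a diffeomorphism of $B^4$. In particular, exotic Seifert surfaces exist in genus one. We also construct a two-component link that bounds infinitely many pairwise exotic Seifert annuli, where isotopies are taken rel.\ boundary. Up to smooth ambient isotopy in $B^4$, a knot has only finitely many Seifert surfaces of each genus. Our main obstruction comes from Stein structures on cyclic branched covers that are chosen differently on different sheets.
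\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Livingston \cite{Liv} asked whether two Seifert surfaces of the same genus for a knot must become isotopic once they are pushed into $B^4$. Hayden, Kim, Miller, Park and Sundberg \cite{HKMPS} showed that they need not. They also found pairs that are \emph{exotic}, meaning topologically isotopic rel.\ boundary but smoothly distinct. This leads to the following question.

\begin{question*}
How many pairwise exotic Seifert surfaces can one knot or link bound, and how small can their genus be?
\end{question*}

The exotic surfaces in \cite{HKMPS} come in pairs. They have genus at least two, and the examples of minimal genus have genus three. Genus one pairs that are not isotopic in $B^4$ were found in \cite{HKMPS}, by Feh\'er \cite{Feh}, and by Aka--Feller--Miller--Wieser \cite{AFMW}. These are distinguished by their Seifert forms, so they are not exotic. (See Liu--Yuan \cite{LY} for restrictions on the forms that can occur together, and Kim--Miller--Yoo \cite{KMY} for uniqueness when the boundary is a non-split alternating link.) Our first result strengthens Theorems~1.1 and~1.2 of \cite{HKMPS} in both genus and number.

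\begin{theorem}\label{thm:knots}
For every $g\geq 1$, there is a knot of genus $g$ bounding $3^g$ Seifert surfaces of genus $g$ that are topologically isotopic rel.\ boundary in $B^4$ and whose double branched covers are pairwise non-diffeomorphic. In particular, no diffeomorphism of $B^4$ carries one of these surfaces to another.
\end{theorem}

Genus one is the smallest possible, since the unknot bounds a unique disk in $S^3$. Problem~7.8 of \cite{AFMW} asks for genus one surfaces with the same boundary and Seifert form that are not topologically isotopic in $B^4$. The case $g=1$ settles the smooth version of that problem.

For links, we obtain infinitely many exotic surfaces of the simplest topological type after the disk.

\begin{theorem}\label{thm:annuli}
There is a two-component link bounding infinitely many Seifert annuli that are topologically isotopic rel.\ boundary in $B^4$ but pairwise not smoothly isotopic rel.\ boundary in $B^4$.
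\end{theorem}

The link is the $(4,-2)$-cable of the connected sum of two Whitehead doubles of the trefoil. The closest earlier result is \cite[Theorem~1.4]{HKMPS}, which gives infinitely many smoothly distinct connected surfaces for a three-component link and makes no claim about topological isotopy. Infinite exotic families in $B^4$ have been built by rim surgery \cite{JMZ,HKKMPS}, but we know of no earlier infinite exotic family of Seifert surfaces.

A related construction gives annuli that differ even topologically. The corresponding examples in \cite[Theorem~1.5]{HKMPS} are disconnected surfaces.

\begin{theorem}\label{thm:top}
The $(4,-6)$-torus link, with its components oppositely oriented, bounds infinitely many Seifert annuli that are pairwise not topologically isotopic rel.\ boundary in $B^4$.
\end{theorem}

Finally, the finite families in Theorem~\ref{thm:knots} cannot be replaced by infinite ones. This follows from standard 3-manifold topology and a lemma of \cite{KMY}.

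\begin{theorem}\label{thm:finite}
For every knot $K$ and every $g$, the genus $g$ Seifert surfaces for $K$ fall into finitely many classes up to smooth ambient isotopy in $B^4$.
\end{theorem}

We do not determine whether $3^g$ is optimal. Nor do we decide whether a knot can bound infinitely many Seifert surfaces of one genus up to smooth isotopy \emph{rel.\ boundary} in $B^4$.

Our exotic surfaces are obtained from isotopic surfaces by satellite operations with a topologically slice companion. The topological isotopies then follow from Freedman's theorem. For the smooth obstruction, we put Stein structures on cyclic branched covers using a gluing theorem of Avdek \cite{Avd}. The new point is to use different Legendrian representatives of the companion on different sheets. The resulting Chern classes record which curves of the surface wind around the companion, and on which sheet they do so. The use of Legendrian satellites with adjunction inequalities is familiar from \cite{AM,Ray,Yas}, and Akbulut--Yasui \cite{AY} used minimal genera to separate large families of Stein domains. Other four-dimensional uses of satellite operations appear in \cite{GHKP,HKKMPS}.

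\subsection*{Organization}
Section~\ref{sec:constructions} constructs the exotic surfaces and their topological isotopies. Section~\ref{sec:stein} establishes a genus bound for branched covers and deduces Theorems~\ref{thm:knots} and~\ref{thm:annuli}. Theorem~\ref{thm:top} is proved in Section~\ref{sec:top}, and Theorem~\ref{thm:finite} in Section~\ref{sec:finite}.

\subsection*{Conventions}
Seifert surfaces are smooth, connected and oriented. When we view one in $B^4$, its interior has been pushed in. An isotopy rel.\ boundary in $B^4$ is an ambient isotopy fixing $S^3$ pointwise. Everything is smooth unless it is called topological. The Seifert form is $V(u,v)=\lk(u^+,v)$, and homology has integer coefficients.

\section{Constructions}\label{sec:constructions}

\subsection{Earlier constructions and infection}
Lyon \cite{Lyo} obtained pairs of Seifert surfaces by cutting a torus into two annuli and attaching the same band to each. The main examples of \cite{HKMPS} are of this kind. Our surfaces also differ by exchanging two annuli on a torus, but the torus is knotted and the annuli follow a $(p,-1)$-cable of its core. It is convenient to describe them by infection.

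Let $\eta=\eta_1\cup\dots\cup\eta_k$ be an oriented unlink with exterior $E(\eta)$, and let $J$ be an oriented knot. Fill each boundary torus of $E(\eta)$ with a copy of the exterior of $J$, exchanging meridians and longitudes. The result is again $S^3$. We thus obtain an embedding
\[
e\colon E(\eta)\to S^3,
\]
well defined up to isotopy, called \emph{infection by $J$ along $\eta$}. If $k=1$, then $E(\eta)$ is a solid torus and $e$ is the untwisted satellite map onto a neighborhood of $J$. In general $e$ is a composition of $k$ such maps, because infection along $\eta_1$ takes the remaining components to an unlink. Infection preserves linking numbers, and hence framings and Seifert forms. The deleted neighborhood of $\eta$ is always taken thin enough to miss the objects under discussion.

\begin{lemma}\label{lem:topiso}
Let $F,F'\subset E(\eta)$ be Seifert surfaces for the same link that are topologically isotopic rel.\ boundary in $B^4$. If $J$ is topologically slice, then $e(F)$ and $e(F')$ are topologically isotopic rel.\ boundary in $B^4$.
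\end{lemma}

\begin{proof}
By induction we may assume $k=1$. Identify $B^4$ with $D^2\times D^2$ so that $E(\eta)=\partial D^2\times D^2$. A locally flat slice disk for $J$ has a normal bundle \cite[\S9.3]{FQ}, whose trivialization induces the zero framing on $J$. It therefore gives a topological embedding $\Phi\colon D^2\times D^2\to B^4$ that restricts to $e$ on $E(\eta)$ and sends no other point to $S^3$. After attaching external collars, we may assume that $\Phi=e\times\mathrm{id}$ on a collar of $E(\eta)$. Then $\Phi$ takes the pushed-in copies of $F$ and $F'$ to those of $e(F)$ and $e(F')$. Transport the given isotopy to the image of $\Phi$. It fixes the boundary of this image, so it extends by the identity to $B^4$.
\end{proof}

Our companion will be $J_n$, the connected sum of $n$ copies of the positive untwisted Whitehead double of the right-handed trefoil. This knot has genus $n$ and Alexander polynomial $1$, so it is topologically slice \cite{FQ}. Each summand has a Legendrian representative with $\tb=1$ and $\rot=0$ (see \cite{AM}), so $J_n$ has one with $\tb=2n-1$ and $\rot=0$. Stabilizing $2n-1$ times gives Legendrian representatives $J_n^\pm$ with
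\begin{equation}\label{eq:J}
\tb(J_n^\pm)=0,\qquad \rot(J_n^\pm)=\pm(2n-1).
\end{equation}

\subsection{Legendrian ribbons}
We regard $(\R^3,\ker(dz-y\,dx))$ as a subset of the standard contact sphere $(S^3,\xi)$. A Seifert surface $F$ is \emph{Liouville} if some contact form $\lambda$ for $\xi$ satisfies $d\lambda|_F>0$ and $\lambda|_{\partial F}>0$.

Every connected Legendrian graph in $\R^3$ thickens to a Liouville surface, its \emph{ribbon}, which is tangent to $\xi$ along the graph and transverse to $\partial_z$. If $c$ is a Legendrian knot in the graph, the ribbon induces the framing $\tb(c)$ on $c$. Pushing $c$ slightly to one side within the ribbon gives its positive transverse push-off $c'$, with self-linking number $\slk(c')=\tb(c)-\rot(c)$. For each $p\geq1$ there is a Legendrian unknot $c$ with $\tb(c)=-p$ and $\slk(c')=-1$.

Call a pair $(F,\eta)$ \emph{admissible} if $F$ is Liouville and $\eta\subset S^3\setminus F$ is an unlink whose components are positively transverse with $\slk=-1$.

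\subsection{Moving a surface past the infection curves}\label{subsec:knots}
Fix $g\geq1$. Let $p_1,q_1,\dots,p_g,q_g$ be the integers $2g+1,\dots,4g$ in some order, and put $n=4g+1$.

Choose Legendrian unknots $a_i$ and $b_i$ with
\[
\tb(a_i)=-p_i,\qquad \tb(b_i)=-q_i,\qquad \slk(a_i')=\slk(b_i')=-1.
\]
Draw the front of $a_i$ in $\{z\geq0\}$ and that of $b_i$ in $\{z\leq0\}$. Let each touch $\{z=0\}$ only at one common point, where $a_i$ has a nondegenerate minimum and $b_i$ a nondegenerate maximum. The two knots then meet once, with distinct tangent lines in $\xi$. Place the $g$ pairs in disjoint balls, join consecutive pairs by Legendrian arcs, and let $F$ be the ribbon of the resulting graph.

The surface $F$ has genus $g$ and connected boundary. The upward push-off of $a_i$ is separated from $b_i$ by a horizontal plane, so in the basis $a_1,b_1,\dots,a_g,b_g$ we have
\begin{equation}\label{eq:V}
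V=\bigoplus_{i=1}^g\begin{pmatrix}-p_i&0\\ \pm1&-q_i\end{pmatrix}.
\end{equation}

Small vertical translates of $F$ form a product $F\times[-4,4]$. Set
\[
\alpha_i=a_i'\times\{1\},\qquad \beta_i=b_i'\times\{-1\},\qquad \eta=\bigcup_i(\alpha_i\cup\beta_i).
\]
The link $\alpha_i\cup\beta_i$ is obtained, up to isotopy, by pushing $a_i$ up and $b_i$ down. Hence $\eta$ is an unlink.

For $h=(h_1,\dots,h_g)\in\{-2,0,2\}^g$, let $F_h$ be the graph of a function $F\to[-2,2]$ that vanishes near $\partial F$ and equals $h_i$ near $a_i\cup a_i'\cup b_i\cup b_i'$. Thus $F_h$ passes below, between, or above the curves $\alpha_i$ and $\beta_i$, according to the value of $h_i$. A vertical isotopy flattens $F_h$ to $F$ and translates $\alpha_i\cup\beta_i$ by $-h_i$. Vertical translation preserves $\xi$, so $(F_h,\eta)$ is isotopic to an admissible pair.

Now infect by $J_n$ along $\eta$, and define
\[
K=e(\partial F),\qquad S_h=e(F_h).
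\]
These are the knot and the $3^g$ surfaces of Theorem~\ref{thm:knots}. The following lemma records how they differ.

\begin{lemma}\label{lem:curves}
Regard $a_i$ and $b_i$ as curves on $F_h$.
\begin{enumerate}
\item If $h_i\neq-2$, then the knot $e(a_i)$ has genus $p_in$. If $h_i=-2$, then $|\lk(a_i,\alpha_i)|=p_i$ and $|\lk(a_i,\beta_i)|=1$.
\item If $h_i\neq2$, then the knot $e(b_i)$ has genus $q_in$. If $h_i=2$, then $|\lk(b_i,\beta_i)|=q_i$ and $|\lk(b_i,\alpha_i)|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $F_h$, the curve $a_i$ is isotopic to $a_i'\times\{h_i\}$. If $h_i\neq-2$, the vertical annulus from this curve to $\alpha_i$ misses the rest of $\eta$. It isotopes $a_i$ to the $(-p_i)$-framed longitude of $\alpha_i$. Infection takes that longitude to the $(p_i,-1)$-cable of $J_n$, which has genus $p_in$. If $h_i=-2$, both $\alpha_i$ and $\beta_i$ lie above $a_i$, and the linking numbers are $V(a_i,a_i)$ and $V(b_i,a_i)$. The second statement follows in the same way, with above and below exchanged.
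\end{proof}

\subsection{Twisting an annulus}\label{subsec:annuli}
Twisting along a torus is the classical source of infinite families of Seifert surfaces in $S^3$ \cite{Eis}, and it is also the source of the infinite families in \cite{HKMPS}. We use a twist that is isotopic to the identity, fixing the link, until we infect.

Let $c$ be a Legendrian unknot with $\tb(c)=-2$ and $\slk(c')=-1$, and let $\gamma$ be a Legendrian meridian of $c$ with $\tb(\gamma)=-1$. Choose a standard neighborhood of $c$ missing $\gamma$, with coordinates $x\in S^1$, $y$, $z$ and contact form $dz-y\,dx$. For small $\delta>0$, put
\[
A=\{z=0,\ |y|\leq\delta\},\qquad \eta=\{y=-\delta,\ z=\delta/2\},\qquad U=\{(y+\delta)^2+z^2\leq\delta^2\}.
\]
The pair $(A,\eta)$ is admissible and $\lk(c,\eta)=-2$. The core of the solid torus $U$ is one component of $\partial A$, and the other component lies outside $U$.

Choose a smooth function $\rho\colon[0,1]\to[0,1]$ that equals $1$ near $1/2$ and vanishes near $0$ and $1$. Let $\phi_t$ be the diffeomorphism of $S^3$ that rotates the circle of radius $r\delta$ in each meridian disk of $U$ through the angle $2\pi t\rho(r)$ and is the identity outside $U$. The isotopy $\phi_t$ fixes a neighborhood of $\partial A$ and carries $\eta$ once around the core of $U$. Its endpoint $\phi=\phi_1$ is the identity near $\eta$. So the annuli $\phi^m(A)$ all miss $\eta$, and they are isotopic rel.\ boundary in $S^3$.

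Infect by $J_2$ along $\eta$, and define
\[
L=e(\partial A),\qquad R_m=e(\phi^m(A))\quad(m\in\Z).
\]
The link $L$ is the $(4,-2)$-cable of $J_2$ with oppositely oriented components. Extending $e\phi e^{-1}$ by the identity over the exterior of $J_2$ gives a diffeomorphism $\psi$ of $S^3$ that fixes $L$ pointwise and satisfies $R_m=\psi^m(R_0)$.

\section{Obstructions from Stein structures}\label{sec:stein}

\subsection{Preliminaries}\label{subsec:prelim}
Let $X_N(S)$ denote the $N$-fold cyclic cover of $B^4$ branched along a pushed-in Seifert surface $S$. Cutting $B^4$ along the trace of the push leaves a 4-ball. This gives the standard description (cf.\ \cite{AK})
\begin{equation}\label{eq:cover}
X_N(S)=(S\times D^2)\cup B_0\cup\dots\cup B_{N-1}.
\end{equation}
Here the $I_j$ below are disjoint arcs in $\partial D^2$, and each $B_j$ is a copy of $B^4$, glued to $S\times I_j$ along the thickened surface $S\times I\subset\partial B_j$. The deck group permutes the balls cyclically. A curve in $S^3\setminus S$ has one lift in each $\partial B_j$.

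By the Mayer--Vietoris sequence, $H_2(X_N(S))$ is the group of tuples $(x_0,\dots,x_{N-1})$ in $H_1(S)$ with sum zero. When $N=2$ we write $\hat u=(u,-u)$, and the intersection form is $V+V^T$. If $u$ is a simple closed curve on $S$ of knot genus $r$, then $\hat u$ is represented by a surface of genus $2r$. It consists of a Seifert surface for $u$ in each ball and an annulus joining them.

We use two known results. The first is the four-dimensional case of \cite[Theorem~1.8]{Avd}, together with the description of the handle in its proof.

\begin{theorem}[Avdek]\label{thm:avdek}
Let $W$ be a possibly disconnected Weinstein domain of dimension four. Suppose that two disjoint embeddings of a compact surface $F$ in $\partial W$ pull back a contact form to the same Liouville form on $F$. Then attaching $F\times I\times I$ along thickenings of the two images produces a Weinstein domain. The structure on the attached handle is determined by the Liouville form on $F$.
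\end{theorem}

Weinstein domains can be deformed to Stein domains \cite{CE}, so the second result applies to them. It requires no assumption on the sign of $x\cdot x$.

\begin{theorem}[Adjunction inequality \cite{LM,AM,OS}]\label{thm:adj}
If $W$ is a Stein domain of real dimension four and $x\in H_2(W)$ is represented by a smooth, closed, connected, oriented surface of genus $G\geq1$, then
\[
x\cdot x+|\langle c_1(W),x\rangle|\leq 2G-2 .
\]
\end{theorem}

\subsection{Infection as a contact operation}
Fix a trivialization $\tau$ of $\xi$ over $S^3$. Let $f$ be a coorientation-preserving contact embedding of a region $C\subset S^3$ into $S^3$. Then $f^*\tau$ and $\tau|_C$ differ by a class $w(f)\in H^1(C)$.

\begin{lemma}\label{lem:contact}
Let $\eta=\eta_1\cup\dots\cup\eta_k$ be an unlink whose components are positively transverse with $\slk=-1$. Let $C\subset S^3\setminus\eta$ be a compact 3-dimensional submanifold, and let $e$ be infection by $J_n$ along $\eta$. For each $\epsilon\in\{\pm1\}^k$, the map $e|_C$ is isotopic to a contact embedding $e_\epsilon$ with
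\[
w(e_\epsilon)=\sum_{i=1}^k\big(\kappa+(2n-1)\epsilon_i\big)\lk(\,\cdot\,,\eta_i),
\]
where $\kappa$ is a universal constant.
\end{lemma}

\begin{proof}
Suppose first that $k=1$. Transverse unknots are classified by their self-linking number \cite{Eli}, so after a contact isotopy $\eta$ is the circle $\{z_2=0\}$ in $S^3\subset\mathbb C^2$. On its complement, $\xi$ is the kernel of $d\theta_2+(r_1/r_2)^2d\theta_1$ in polar coordinates. After a shear in the circle direction, this identifies the complement with
\[
\big(S^1\times\R^2,\ \ker(d\theta+u\,dv)\big).
\]
The core links $\eta$ once positively, and its product framing is its Seifert framing.

Choose a disk $D\subset\R^2$ about the origin with $C\subset S^1\times D$, and choose $R$ with $u>-R$ on $D$. Define an embedding of $S^1\times D$ into $(S^1\times\R^2,\ker(dz-y\,dx))$ by
\[
f(\theta,u,v)=\Big(\theta-Rv,\ -\frac{\delta}{u+R},\ \delta v\Big).
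\]
It is a contact embedding, because
\[
f^*(dz-y\,dx)=\frac{\delta}{u+R}\,(d\theta+u\,dv).
\]
For small $\delta>0$, its image lies in any given neighborhood of the Legendrian circle $\{y=z=0\}$. The core of the image is parallel to this circle, and the product framing goes to the contact framing.

Compose $f$ with a standard neighborhood of $J_n^+$ or of $J_n^-$. Since $\tb(J_n^\pm)=0$, both compositions are isotopic to the untwisted satellite map. Along the Legendrian circle, the pullback of $\tau$ differs from the trivialization given by $\partial_x$ by the rotation number. By \eqref{eq:J}, the two compositions therefore have $w=(\kappa\pm(2n-1))\lk(\,\cdot\,,\eta)$ in some order. The constant $\kappa$ compares $\tau$ with $f^*\partial_x$ along the core of the standard model. It does not depend on $R$ or $\delta$ by continuity, or on the initial contact isotopy because $H^1(S^3)=0$.

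For general $k$, apply this construction to $\eta_1$. Take $S^1\times D$ large enough to contain $C$ and disjoint spanning disks for $\eta_2,\dots,\eta_k$. The images of these components form a transverse unlink, and their self-linking numbers, computed along the disks, are still $-1$. So we can repeat the construction. The classes $w$ add under composition and linking numbers are preserved, which gives the formula.
\end{proof}

\subsection{A genus bound}
Let $(F,\eta)$ be admissible, and let $e$ be infection by $J_n$ along $\eta$. Let $\Lambda\subset S^3\setminus(F\cup\eta)$ be a Legendrian link, possibly empty, with each component framed by $\tb-1$. Form a 4-manifold $W$ by attaching 2-handles to $X_N(e(F))$ along all $N$ lifts of the framed link $e(\Lambda)$.

A class $x\in H_2(W)$ is determined by its Mayer--Vietoris components
\[
x_j\in H_1(F\sqcup\Lambda),\qquad 0\leq j<N.
\]
It is represented by 2-chains in the balls $B_j$ with boundaries $e(x_j)$, together with a 2-chain outside the balls. Define
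\[
\ell(x)=\sum_{i,j}|\lk(x_j,\eta_i)|.
\]

\begin{proposition}\label{prop:bound}
If $x\in H_2(W)$ is represented by a smooth, closed, connected, oriented surface of genus $G\geq0$, then
\[
2G\geq x\cdot x+(2n-1)\,\ell(x).
\]
\end{proposition}

\begin{proof}
Let $C$ be a compact neighborhood of $F\cup\Lambda$ that misses $\eta$, and let $\lambda$ be a contact form for which $F$ is Liouville. For each $j$, choose a vector of signs $\epsilon^j$, and glue $B_j$ using the map $e_{\epsilon^j}$ of Lemma~\ref{lem:contact} in place of $e$. These maps are isotopic, so the result is diffeomorphic to $W$ by a map that is the identity outside the balls.

Give each $B_j$ its standard Weinstein structure. The form $\lambda$, pushed forward by $e_{\epsilon^j}$, extends to a contact form on $\partial B_j$. The product $F\times D^2$, slightly enlarged and with its corners rounded, is also a Weinstein domain. Its boundary contains $N$ disjoint pages on which the contact form restricts to $\lambda|_F$. Apply Theorem~\ref{thm:avdek} to join the $j$th page to $e_{\epsilon^j}(F)\subset\partial B_j$ for each $j$. By \eqref{eq:cover}, this gives a Weinstein structure on $X_N(e(F))$. The lifts of $e(\Lambda)$ are Legendrian and framed by $\tb-1$, so the structure extends over the 2-handles.

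We now compute how $c_1(W)$ depends on the signs. Trivialize the determinant line bundle of $TW$ along the attaching regions in $\partial B_j$ using the push-forward of $\tau|_C$. Then $\langle c_1(W),x\rangle$ is a sum of relative Chern numbers. Outside the balls, neither the almost complex structure nor this trivialization depends on the signs, so that contribution is constant. On $\partial B_j$ the determinant bundle is $\xi$, and $\tau$ extends to a trivialization over $B_j$. The contribution of $B_j$ is therefore $w(e_{\epsilon^j})(x_j)$, up to one overall sign. Lemma~\ref{lem:contact} gives
\[
\langle c_1(W),x\rangle=d\pm(2n-1)\sum_{i,j}\epsilon^j_i\lk(x_j,\eta_i),
\]
where $d$ is independent of the $\epsilon^j_i$.

The signs can be chosen independently, so for some choice $|\langle c_1(W),x\rangle|\geq(2n-1)\ell(x)$. Add a trivial handle to the given surface and apply Theorem~\ref{thm:adj} in genus $G+1$.
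\end{proof}

\subsection{Knots of every genus}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Consider the knot $K$ and the surfaces $S_h$ of \S\ref{subsec:knots}. Each $S_h$ has the nonsingular Seifert matrix \eqref{eq:V}. The Alexander polynomial of $K$ thus has span $2g$, and $K$ has genus $g$. The surfaces $F_h$ are isotopic rel.\ boundary in $S^3$. By Lemma~\ref{lem:topiso}, the $S_h$ are topologically isotopic rel.\ boundary in $B^4$.

It remains to recover $h$ from the diffeomorphism type of $X_h=X_2(S_h)$. For $u=\sum_i(s_ia_i+t_ib_i)$, we have
\[
-\tfrac12\,\hat u\cdot\hat u=\sum_i\big(p_is_i^2\mp s_it_i+q_it_i^2\big)\geq\big(2g+\tfrac12\big)\sum_i\big(s_i^2+t_i^2\big).
\]
The intersection form is negative definite, so any diffeomorphism $X_h\to X_{h'}$ preserves orientation. On the basis vectors, the displayed form takes the distinct values $2g+1,\dots,4g$. On every nonzero vector other than these and their negatives, it is at least $4g+1$. Hence the diffeomorphism sends $\hat a_i$ to $\pm\hat a_i$ and $\hat b_i$ to $\pm\hat b_i$.

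Let $G_h(x)$ be the minimal genus of a connected surface representing $x\in H_2(X_h)$. If $h_i\neq-2$, then $G_h(\hat a_i)\leq2p_in$ by Lemma~\ref{lem:curves} and \S\ref{subsec:prelim}. If $h_i=-2$, then Lemma~\ref{lem:curves} gives $\ell(\hat a_i)\geq2(p_i+1)$, with equal contributions from the two balls. Apply Proposition~\ref{prop:bound}, with $N=2$ and $\Lambda=\emptyset$, to the admissible pair isotopic to $(F_h,\eta)$. Since $\hat a_i\cdot\hat a_i=-2p_i$ and $n>p_i$, we obtain
\[
G_h(\hat a_i)\geq-p_i+(2n-1)(p_i+1)=2p_in+2(n-p_i)-1>2p_in.
\]
The same argument applies to $\hat b_i$. Therefore
\[
h_i=-2\iff G_h(\hat a_i)>2p_in,\qquad\quad h_i=2\iff G_h(\hat b_i)>2q_in.
\]
So $X_h\cong X_{h'}$ implies $h=h'$. Finally, a diffeomorphism of $B^4$ carrying $S_h$ to $S_{h'}$ would induce a diffeomorphism of the branched covers.
\end{proof}

\subsection{An infinite family of exotic annuli}
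The annuli $R_m$ are related by diffeomorphisms of $S^3$, so their branched covers are diffeomorphic. To distinguish them rel.\ boundary, we mark the sheets of the cover with 2-handles, and we let the degree of the cover depend on $m$.

\begin{proof}[Proof of Theorem~\ref{thm:annuli}]
We use the notation of \S\ref{subsec:annuli}. By Lemma~\ref{lem:topiso}, the annuli $R_m$ are topologically isotopic rel.\ boundary in $B^4$.

Suppose two of them are smoothly isotopic rel.\ boundary. The map $\psi$ extends to a diffeomorphism of $B^4$ that is a product on a collar. Applying a power of this extension, we find that $R_m$ is smoothly isotopic to $R_0$ rel.\ boundary for some $m\geq1$. It follows that $\psi^m$ extends to a diffeomorphism $\Psi$ of the pair $(B^4,R_0)$. We may assume that $\Psi$ is an orthogonal bundle map on a tubular neighborhood of $R_0$, so that it lifts to the branched covers.

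Let $\mu$ be a small Legendrian meridian of $\eta$ with $\tb(\mu)=-1$, lying in the region where $\rho=1$. Orient $\gamma$ and $\mu$ to link $\eta$ positively. Take $N=m+1$ and $\Lambda=\gamma\cup\mu$, and form the manifold $W$ of Proposition~\ref{prop:bound} from the admissible pair $(A,\eta)$, with $n=2$. Write $\gamma_j,\mu_j\subset\partial B_j$ for the lifts of $e(\gamma)$ and $e(\mu)$.

The isotopy $\phi_t$ fixes $\gamma$ and carries $\mu$ once around a meridian of $\partial A$. Since $e$ preserves linking numbers, the lift of $\psi$ that is the identity near the $\gamma_j$ agrees with a generator of the deck group near the $\mu_j$. Index the balls so that this lift sends $\mu_j$ to $\mu_{j+1}$. Then a suitable lift of $\Psi$ permutes the framed attaching circles by
\[
\gamma_j\mapsto\gamma_j,\qquad \mu_j\mapsto\mu_{j+m}.
\]
It therefore extends to an orientation-preserving diffeomorphism $\widetilde\Psi$ of $W$.

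The curves $\gamma$ and $\mu$ are unlinked meridians of $\eta$, so they cobound an annulus in $E(\eta)$. Push its image under $e$ into $B_0$, and cap it off with the cores of the handles attached along $\gamma_0$ and $\mu_0$. Both handles have framing $-2$. We obtain an embedded sphere of square $-4$ in $W$.

Let $x$ be the class of the image of this sphere under $\widetilde\Psi$. It runs once over the handle attached along $\gamma_0$, once negatively over the handle attached along $\mu_m$, and over no other 2-handle. Since $0<m<N$, there are integers $r$ and $s$ with
\[
x_0=[\gamma]+r[c],\qquad x_m=-[\mu]+s[c].
\]
As $\lk(c,\eta)=-2$, both $\lk(x_0,\eta)$ and $\lk(x_m,\eta)$ are odd. Hence $\ell(x)\geq2$, and Proposition~\ref{prop:bound} gives $0\geq-4+3\cdot2$, a contradiction.
\end{proof}

\section{Obstructions from intersection forms}\label{sec:top}

If the companion is replaced by a second singular fiber of a Seifert fibration, the shift of sheets in the last proof becomes visible in homology.

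\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $T\subset S^3$ be a Heegaard torus, and let $c\subset T$ be a $(2,-3)$-curve. Put $A=c\times[-1,1]\subset T\times[-1,1]$. This annulus has framing $-6$, and its boundary is the link in the statement. Let $\gamma$ and $\mu$ be the cores of the two solid tori, labeled so that $|\lk(\gamma,c)|=3$ and $|\lk(\mu,c)|=2$. Let $\psi$ be the Dehn twist along $T$, supported in $T\times(-1,1)$, in the direction of a curve that meets $c$ once. We show that the annuli $\psi^m(A)$ are pairwise distinct.

If not, then as before some $\psi^m$ with $m\geq1$ extends to a homeomorphism of $(B^4,A)$. Put $N=m+2$. The direction of the twist has linking number $\pm1$ with $\partial A$. So a lift of $\psi$ that is the identity over one side of $T$ is a generator of the deck group over the other side. With the balls suitably indexed, we obtain an orientation-preserving homeomorphism $f$ of $X_N(A)$ with $f(\gamma_j)=\gamma_j$ and $f(\mu_j)=\mu_{j+m}$.

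By \S\ref{subsec:prelim}, $H_2(X_N(A))$ is the group of $k\in\Z^N$ with $\sum_jk_j=0$. The intersection form is $k\cdot k'=-6\sum_jk_jk_j'$. All of its values are divisible by $6$, so the intersection number of $k$ with a relative 2-cycle depends modulo $6$ only on the boundary of that cycle. Using cycles in $B_j$, we find that this number is $\pm3k_j$ for the boundary $\gamma_j$ and $\pm2k_j$ for the boundary $\mu_j$. Thus $k'=f_*k$ satisfies
\[
k'_j\equiv k_j\pmod 2,\qquad k'_{j+m}\equiv k_j\pmod 3 .
\]
Take $k=(1,-1,0,\dots,0)$. Then $\sum_j(k_j')^2=2$, so $k'$ has exactly two nonzero entries, each equal to $\pm1$. The first congruence puts them in positions $0$ and $1$. The second puts them in positions $m$ and $m+1$. This is impossible, since $2\leq m+1<N$.
\end{proof}

\section{Finiteness}\label{sec:finite}

The following statement is a version of the finiteness results in \cite{SS,JPW} and is surely known to experts. We include a proof because we need it for surfaces that may not have minimal genus.

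\begin{proposition}\label{prop:finite}
A knot $K$ has only finitely many incompressible Seifert surfaces of genus at most $g$, up to orientation-preserving diffeomorphisms of $S^3$ that fix $K$.
\end{proposition}

\begin{proof}
We may assume that $K$ is nontrivial. Cut its exterior $E$ along the JSJ tori. Each piece is either hyperbolic or Seifert fibered over a planar orbifold of negative Euler characteristic, and fibers do not match across any torus. Each torus bounds a knot exterior inside $E$ (see \cite{Bud}).

Isotope an incompressible Seifert surface $S$ of genus at most $g$ to meet the tori minimally. Its intersection with each piece $P$ is then essential. In a Seifert piece, it is isotopic to a vertical or a horizontal surface. Every component of $S\cap P$ has negative Euler characteristic, except for vertical annuli. Since fibers do not match, each curve of $S$ on a JSJ torus lies on a component of negative Euler characteristic. There are therefore at most $3(2g-1)$ such curves. Their slopes lie in a finite set by Hatcher's theorem \cite{Hat}, applied to the knot exteriors bounded by the tori.

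We claim that $S\cap P$ has finitely many possibilities, up to isotopy and diffeomorphisms of $P$ that fix $\partial P$ pointwise.
\begin{itemize}
\item A hyperbolic piece contains only finitely many essential surfaces of bounded Euler characteristic up to isotopy \cite{JO,LT}.
\item A horizontal surface in a Seifert piece is a union of fibers of a fibration over $S^1$. When these are coherently oriented, it is determined up to isotopy by its class in $H_2(P,\partial P)$. Since $P\subset S^3$, that class is determined by its boundary, for which there are finitely many choices.
\item A vertical surface is the preimage of a bounded number of disjoint arcs in the base. There are finitely many such arc systems up to isotopy and Dehn twists of the base. These twists lift to twists along vertical tori.
\end{itemize}

Put each $S\cap P$ in one of finitely many standard positions. In a collar $T\times I$ of a JSJ torus or of $\partial E$, the surface then consists of parallel spanning annuli with one of finitely many boundaries. If there are $r\geq1$ annuli with a given boundary, they have at most $r$ possible positions up to isotopy rel.\ boundary and twists along $T$. All the diffeomorphisms used extend by the identity to $S^3$.
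\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Compress a genus $g$ Seifert surface $S$ repeatedly, discarding closed components, until it becomes an incompressible Seifert surface $S'$. By \cite[Lemma~3.1]{KMY}, $S$ is smoothly isotopic rel.\ boundary in $B^4$ to the connected sum of $S'$ with $g-g(S')$ standard tori. So the ambient isotopy class of $S$ in $B^4$ is determined by that of $S'$. Every orientation-preserving diffeomorphism of $S^3$ is isotopic to the identity \cite{Cer}. Proposition~\ref{prop:finite} therefore leaves only finitely many ambient isotopy classes for $S'$.
\end{proof}

\end{document}
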